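\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thmglobal}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}

\title[Universal $\Z$-skew-products over IETs]{Universality of ergodic measures for $\Z$-skew-products over periodic type Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When an interval exchange and a $\Z^m$-valued cocycle over it are both periodic under renormalisation, the ergodic invariant Radon measures of the skew-product are known to be the Maharam measures. We show that this fails in the strongest sense when only the interval exchange is periodic. We give one explicit $\Z$-skew-product, ergodic for Lebesgue measure, in which every minimal Cantor system occurs as a first return map, with all its invariant measures extending to Radon measures. In particular every ergodic transformation is induced by one of its ergodic Radon measures, and every metrisable Choquet simplex is the base of a closed face of its cone of invariant measures. The same holds for a generic driftless $\Z$-cover of a fixed square-tiled surface, in a set of directions of Hausdorff dimension greater than $1/2$ in every interval.
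\end{abstract}

\maketitle

\section{Introduction}

A minimal interval exchange transformation (IET) has finitely many ergodic probability measures \cite{Katok}, and all of them have zero entropy. The first infinite systems for which one can ask for a comparable description are the skew-products
\[T_\phi(x,h)=(Tx,h+\phi(x)),\]
where $T$ is an IET and $\phi$ is a $\Z^m$-valued function, constant on the exchanged intervals. They are the Poincar\'e maps of linear flows on $\Z^m$-covers of compact translation surfaces.

The measures to be described are the invariant \textbf{Radon measures}, those which give finite mass to compact sets. They form a cone, which we equip with the topology of convergence on continuous functions of compact support. An invariant measure is a \textbf{Maharam measure} if translation by $h\in\Z^m$ multiplies it by $e^{\psi(h)}$, for some homomorphism $\psi:\Z^m\to\R$. The basic question is how far the ergodic Radon measures can be from Maharam measures, and whether they can be classified in general.

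\subsection{Known results}
In the following cases the ergodic Radon measures are known to be the Maharam measures.
\begin{enumerate}
\item Aaronson, Nakada, Sarig and Solomyak \cite{ANSS} treat certain step functions over rotations, and a class of skew-products over adic maps.
\item Pollicott and Sharp \cite{PS} treat the foliations of some pseudo-Anosov maps of abelian covers.
\item Hooper, Hubert and Weiss \cite{HHW} treat the infinite staircase. Hooper \cite{Hooper} treats renormalisable directions on a larger class of abelian covers.
\item Tumarkin \cite{Tum} treats all skew-products of periodic type, meaning that the pair $(T,\phi)$ is periodic under Rauzy--Veech renormalisation. He proposes extending the classification to much broader classes of skew-products. The question of what happens beyond self-similar covers is raised again in \cite{ACRT}.
\end{enumerate}
The model for these theorems is the classification for horocycle flows on abelian covers, due to Babillot, Ledrappier and Sarig \cite{BL,Sarig}.

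There are also results in the opposite direction.
\begin{enumerate}
\item The Birkhoff sums of an unstable cocycle can tend to infinity in both directions along an orbit \cite{BHM,MMY}. Counting measure on such an orbit is Radon.
\item Lebesgue measure can fail to be ergodic. Examples over rotations are given by Chaika \cite{Chaika} and by Conze and Marco \cite{CM}. For the wind-tree model this was shown by Fr\k{a}czek and Ulcigrai \cite{FU}, and explained through explicit invariant functions in \cite{Tum2}.
\item Dal'bo, Farre, Landesberg and Minsky \cite{DFLM} construct hyperbolic surfaces with conservative horocycle-invariant Radon measures that are singular with respect to the geodesic flow.
\item Very general ergodic systems can be realised by infinite IETs \cite{AOW} and on infinite translation surfaces \cite{LT}. There the map or surface is built from the given system, and is not required to be periodic.
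\end{enumerate}

\subsection{Our results}
We show that one $\Z$-skew-product can contain all ergodic systems at once. As usual we regard an IET as a homeomorphism of a Cantor set $K$, by doubling the orbits of its discontinuities. This makes no difference for non-atomic measures.

\begin{defn}\label{def:universal}
A skew-product $T_\phi$ on $K\times\Z$ is \textbf{universal} if for every minimal homeomorphism $S$ of a Cantor set $C$ there is a topological embedding $\iota:C\to K\times\Z$, with image $\Omega$, such that:
\begin{enumerate}[(I)]
\item The first return map of $T_\phi$ to $\Omega$ is defined at all points but one, and is equal to $\iota S\iota^{-1}$.
\item For every $S$-invariant probability measure $\nu$, the measure $\iota_*\nu$ extends uniquely to a $T_\phi$-invariant measure $\mu_\nu$ carried by the orbit of $\Omega$. This measure is Radon, and it is not a Maharam measure.
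\item The map $\nu\mapsto\mu_\nu$ is an affine homeomorphism onto a base of a closed face of the cone of invariant Radon measures.
\end{enumerate}
\end{defn}

\begin{thmglobal}\label{thm:main}
There are a periodic type IET $F$ of $19$ intervals and a cocycle $\phi\in\Z^{19}$ such that $F_\phi$ is ergodic for Lebesgue measure and universal.
\end{thmglobal}

\begin{cor*}
Let $T_\phi$ be universal.
\begin{enumerate}[(a)]
\item Every ergodic automorphism of a non-atomic standard probability space is isomorphic to an induced map of $(T_\phi,\mu)$, for some ergodic invariant Radon measure $\mu$. In particular there are such measures with finite positive Krengel entropy, and with infinite Krengel entropy.
\item Every non-empty metrisable Choquet simplex is affinely homeomorphic to a base of a closed face of the cone of invariant Radon measures.
\end{enumerate}
\end{cor*}

Indeed, every automorphism as in (a) is isomorphic to a uniquely ergodic minimal Cantor system \cite{Jewett,Krieger}, and every simplex as in (b) is the set of invariant probability measures of a minimal Cantor system \cite{Dow}.

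The cocycle does not have to be finely tuned. We call a direction on a $\Z$-cover universal if the linear flow has a Poincar\'e map which is a universal skew-product. A cover is \textbf{driftless} if its cocycle has mean zero in every direction.

\begin{thmglobal}\label{thm:generic}
There is a square-tiled surface $X$ with the following property. Let $X^\circ$ be $X$ with the corners of the squares removed. For every driftless class $\phi\in H^1(X^\circ,\Z)$ outside the zero set of an explicit polynomial, which does not vanish on all driftless classes, the universal directions on the corresponding $\Z$-cover have Hausdorff dimension greater than $1/2$ in every open interval. They include a dense set of eigendirections of pseudo-Anosov maps of $X$.
\end{thmglobal}

Over the IET of Theorem \ref{thm:main}, the driftless cocycles of this surface therefore show two extreme behaviours. Those in a certain subspace of codimension two are fixed by renormalisation, and fall under the classification of \cite{Tum}. A generic one is universal. So no Diophantine condition on the base which admits periodic type IETs can lead to a classification of that kind for all cocycles.

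The directions we construct form a set of measure zero. We do not know whether a cover can be universal in almost every direction.

\subsection{Structure of the paper}
Section \ref{sec:idea} describes the argument informally, and section \ref{sec:background} defines the surface and its renormalisation.
\begin{itemize}
\item In section \ref{sec:blocks} we study how Rokhlin towers of the skew-product cross height $0$.
\item In section \ref{sec:joining} we show that prescribed towers can be placed in a prescribed order inside a larger one.
\item In section \ref{sec:universal} we deduce universality.
\item In section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:generic}.
\end{itemize}
Appendix \ref{app} passes from our renormalisation to Rauzy--Veech renormalisation.

\section{Idea of the proof of Theorem \ref{thm:main}}\label{sec:idea}

\subsection{The shape of the Birkhoff sums}
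Our cocycle is the sum of a part which renormalisation expands, to size $\xi_n$ at level $n$, and a part which renormalisation fixes. In units of $\xi_n$, the Birkhoff sums along a tower of level $n+1$ follow a zigzag of eight steps forward and one step back. So most heights are crossed by one tower of level $n$, and some are crossed by three.

By always putting height $0$ in a position of the first kind, we can enlarge a tower as much as we like without adding any visit near height $0$. This is analogous to unique expansions in non-integer bases \cite{EJK}, and to small level sets of self-affine functions \cite{AK}. A position of the second kind instead joins two rising towers, with a falling one between them.

\subsection{How to use it}
To be joined, three towers must be at exactly the right relative heights. We enlarge them side by side, so that the expanding part of the cocycle contributes nothing to their misalignment. The fixed part then changes the misalignment by a bounded vector at each level. We can choose these vectors, and after finitely many levels the misalignment is zero.

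So towers can be concatenated at will, and we use this to copy the Kakutani--Rokhlin towers of any minimal Cantor system. Each concatenation adds a bounded number of auxiliary towers, which visit each compact set a bounded number of times. These visits have summable frequencies, which is why the resulting measures are Radon.

\section{Background and definitions}\label{sec:background}

\subsection{The surface and its covers}
Let $Q$ be a set of $18$ squares: the \textbf{ordinary} squares $j_\epsilon$, for $1\le j\le8$ and $\epsilon=\pm$, and the \textbf{exceptional} squares $e_+,e_-$. Define the permutations
\[u=\prod_{\epsilon=\pm}(1_\epsilon\ 2_\epsilon\ 3_\epsilon\ \cdots\ 8_\epsilon\ e_\epsilon),\qquad
r=\prod_{\epsilon=\pm}(1_\epsilon\ 2_\epsilon\ e_{-\epsilon}\ 3_\epsilon\ \cdots\ 8_\epsilon).\]
Let $X$ be the surface in which $us$ lies above $s$ and $rs$ lies to the right of $s$. We say that the cycles of $u$ and $r$ containing $1_\epsilon$ have \textbf{sign} $\epsilon$. They are the vertical and horizontal cylinders $B_\epsilon$ and $A_\epsilon$ of $X$. Each contains exactly one exceptional square.

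The surface $X^\circ$ retracts onto the graph with vertex set $Q$ and edges
\[a_s:r^{-1}s\to s,\qquad b_s:u^{-1}s\to s\qquad(s\in Q).\]
So a class in $H^1(X^\circ,\Z)$ is represented by an integer-valued function $\phi$ on the edges, which we extend additively to paths. Put $\phi(A_\epsilon)=\sum_{s\in A_\epsilon}\phi(a_s)$ and $\phi(B_\epsilon)=\sum_{s\in B_\epsilon}\phi(b_s)$. The class is driftless exactly when
\[\phi(A_-)=-\phi(A_+),\qquad\phi(B_-)=-\phi(B_+).\]
For $s=j_\epsilon$ with $4\le j\le7$, the edges $a_s$ and $b_s$ have the same endpoints, so $\gamma(s)=\phi(b_s)-\phi(a_s)$ depends only on the class. Let
\begin{align*}
v_1&=\big(\gamma(6_+)-\gamma(5_+),\ \gamma(5_+)+\gamma(7_-)\big),\\
v_2&=\big(\gamma(7_+)-\gamma(6_+),\ \gamma(6_+)+\gamma(6_-)\big).
\end{align*}
The polynomial of Theorem \ref{thm:generic} is
\[\mathcal P(\phi)=\big(\phi(A_+)^2+\phi(B_+)^2\big)\det(v_1,v_2).\]

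\begin{eg}\label{eg}
Let $\phi_0(b_{7_+})=1$ and $\phi_0(b_{7_-})=-1$, and let $\phi_0$ vanish on the other edges. Then $\phi_0$ is driftless, $v_1=(0,-1)$, $v_2=(1,0)$ and $\mathcal P(\phi_0)=1$.
\end{eg}

\subsection{The interval exchanges}
Let $\mathcal A$ be the set of numbers $\alpha=[0;M_1,M_2,\dots]$ all of whose partial quotients are multiples of $90$. For $\alpha\in\mathcal A$, define an IET of $[-\alpha,1)\times Q$ by
\begin{equation}\label{eq:T}
T(x,s)=\begin{cases}(x+1,\,rs)&\text{if }x<0,\\(x-\alpha,\,us)&\text{if }x\ge0.\end{cases}
\end{equation}
It is the Poincar\'e map of the flow in direction $(\alpha,1)$ to the anti-diagonals of the squares. We say that $(x,s)$ follows the edge $a_{rs}$ in the first case and $b_{us}$ in the second. This makes $\phi$ a function on the $36$ exchanged intervals, and $T_\phi$ is a Poincar\'e map of the flow on the cover. A point of the Cantor model $K$ is determined by the bi-infinite path that it follows.

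Both main theorems rest on the next statement, which is proved in sections \ref{sec:blocks}--\ref{sec:universal}.

\begin{thm}\label{thm:precise}
Let $\alpha\in\mathcal A$, and let $\phi$ be driftless with $\mathcal P(\phi)\ne0$. Then $T_\phi$ is universal. Moreover $\Omega$ can be taken inside $J\times\Z$, for any given exchanged interval $J$.
\end{thm}

\subsection{Renormalisation}
Put $\ell_{-1}=1$, $\ell_0=\alpha$ and $\ell_{n+1}=\ell_{n-1}-M_{n+1}\ell_n$, so that $0<\ell_{n+1}<\ell_n$. Set
\[I^{(n)}=[-\ell_n,\ell_{n-1}),\ \ \sigma_n=u\quad(n\text{ even}),\qquad I^{(n)}=[-\ell_{n-1},\ell_n),\ \ \sigma_n=r\quad(n\text{ odd}).\]
The point $0$ cuts $I^{(n)}$ into a longer and a shorter part. Define paths by $W_{-1}(s)=a_s$, $W_0(s)=b_s$ and
\begin{equation}\label{eq:W}
W_{n+1}(s)=W_{n-1}(s)\,W_n(\sigma_ns)\,W_n(\sigma_n^2s)\cdots W_n(\sigma_n^{M_{n+1}}s).
\end{equation}
Since $9$ divides $M_{n+1}$, the path $W_n(s)$ runs from $\sigma_n^{-1}s$ to $s$ for every $n$. Its length $w_n$ does not depend on $s$.

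\begin{lemma}\label{lem:induce}
The first return map of $T$ to $I^{(n)}\times Q$ is given by \eqref{eq:T}, with $\alpha$ and $1$ replaced by the lengths of the negative and positive parts of $I^{(n)}$. Until they return, points of the longer part over $\sigma_n^{-1}s$ follow $W_n(s)$, and points of the shorter part over $\sigma_{n+1}^{-1}s$ follow $W_{n-1}(s)$.
\end{lemma}
\begin{proof}
For $n=0$ this is the definition. Assume it for an even $n$. A point $x\in[0,\ell_{n+1})$ moves to $x-\ell_n\in I^{(n+1)}$, along a path $W_n$. A point $x\in[-\ell_n,0)$ moves to $x+\ell_{n-1}$ along a path $W_{n-1}$. It then moves left by $\ell_n$ repeatedly, along paths $W_n$, and first enters $I^{(n+1)}$ after $M_{n+1}$ such moves, at $x+\ell_{n+1}$. This is the statement for $n+1$. The case of odd $n$ is symmetric.
\end{proof}

Let $J_n(s)$ be the longer part of $I^{(n)}$ over $\sigma_n^{-1}s$. It is the base of a Rokhlin tower with $w_n$ floors, which are clopen in $K$. For fixed $n$ these towers are disjoint.

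Each cycle of $r$ meets both cycles of $u$, and conversely. Hence $W_{n+2}(s)$ contains every $W_n(s')$, and $T$ is minimal. The discontinuities $(0,s)$ lie in every $I^{(n)}\times Q$, and the return times to these sets tend to infinity. So no discontinuity is mapped to a discontinuity by a positive power of $T$.

\subsection{Minimal Cantor systems}\label{subsec:KR}
We use the following result of Herman, Putnam and Skau \cite{HPS}. A minimal homeomorphism $S$ of a Cantor set $C$ has a sequence of clopen partitions
\[\{S^iC_v:\ v\in V_k,\ 0\le i<m_v\},\qquad k\ge0,\]
each refining the previous one, which generate the topology, and whose bases $\bigcup_{v\in V_k}C_v$ decrease to a single point. Each tower $v'\in V_{k+1}$ passes in order through a sequence of whole towers of $V_k$. We take the partition with $k=0$ to be trivial. Passing to a subsequence, we may assume that $m_v\ge2^k$ for $v\in V_k$. The unions of the top floors decrease to a single point $c_*$.

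\section{Blocks}\label{sec:blocks}
Until the end of section \ref{sec:universal}, fix $\alpha$ and $\phi$ as in Theorem \ref{thm:precise}, and put $q=|\det(v_1,v_2)|\ge1$.

\subsection{Renormalising the cocycle}
Let $D_n=7M_n/9$, which is a multiple of $70$. Define
\[\xi_{-1}=\tfrac17\phi(A_+),\qquad\xi_0=\tfrac17\phi(B_+),\qquad\xi_{n+1}=D_{n+1}\xi_n+\xi_{n-1}.\]
Let $\epsilon_n(s)$ be the sign of the cycle of $\sigma_{n+1}$ containing $s$. On a cycle of $\sigma_n$ of sign $\epsilon$, the function $\epsilon_n$ equals $\epsilon$ at the eight ordinary squares and $-\epsilon$ at the exceptional one.

\begin{lemma}\label{lem:cocycle}
There are functions $p_n:Q\to\mathbb Q$, depending only on the parity of $n$, such that
\[\phi(W_n(s))=\epsilon_n(s)\xi_n+p_n(s)-p_n(\sigma_n^{-1}s).\]
\end{lemma}
\begin{proof}
For $n=-1,0$, the function $\phi(W_n(s))-\epsilon_n(s)\xi_n$ sums to zero over each cycle of $\sigma_n$, because $\phi$ is driftless. This gives $p_{-1}$ and $p_0$. In \eqref{eq:W} the paths $W_n$ go $M_{n+1}/9$ times around a cycle of sign $\epsilon_{n+1}(s)=\epsilon_{n-1}(s)$. Each turn contributes $7\epsilon_{n+1}(s)\xi_n$, and the formula follows by induction.
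\end{proof}

The numbers $7\xi_n$ are integers, and no two consecutive ones are both zero. They cannot alternate strictly in sign for ever, since then $|\xi_{n+1}|<|\xi_{n-1}|$ for all $n$. So they eventually have constant sign. Replacing $\phi$ by $-\phi$ if necessary, we assume that $\xi_{n+1}\ge70\xi_n>0$ for large $n$.

Put $P=\max|p_n(s)-p_n(s')|$ and $p=p_0-p_1$. Lemma \ref{lem:cocycle} gives
\begin{equation}\label{eq:p}
p(j_\epsilon)-p((j-1)_\epsilon)=\gamma(j_\epsilon)-\epsilon(\xi_0-\xi_{-1})\qquad(4\le j\le7).
\end{equation}

\subsection{Layers}
\begin{defn}
A \textbf{block} $Z$ of level $n$ is a lift of a path $W_n(s)$ to the cover. It is specified by $n$, its \textbf{square} $s$ and its final height $z\in\Z$. Its \textbf{sign} is $\epsilon=\epsilon_n(s)$, and its \textbf{position} is $t(Z)=\epsilon z$. It is \textbf{central} if
\[\xi_n/3\le t(Z)\le2\xi_n/3.\]
The \textbf{floors} of $Z$ are those of the $T_\phi$-tower with base $J_n(s)\times\{z-\phi(W_n(s))\}$ and $w_n$ floors. Each floor lies in some $K\times\{h\}$, and we call $h$ its height.
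\end{defn}

Thus a central block crosses height $0$ in its middle third. Distinct blocks of one level have disjoint floors.

Repeated use of \eqref{eq:W} cuts a block into \textbf{sub-blocks}. When $Z$ occurs as a sub-block of $Z'$, the floors of $Z'$ along this occurrence are contained in the corresponding floors of $Z$. The same block can occur several times.

Consider a block of level $n+1$, with square $s$, sign $\epsilon$ and final height $z$. Write $M=M_{n+1}$ and $D=D_{n+1}$. The block consists of a prefix of level $n-1$, followed by sub-blocks $Z_1,\dots,Z_M$ with squares $s_i=\sigma_n^is$. Give an ordinary square weight $1$ and an exceptional square weight $-1$. Let $d_i$ be the total weight of $s_{i+1},\dots,s_M$. Then $d_0=D$, $d_M=0$ and $-1\le d_i\le D+1$. By Lemma \ref{lem:cocycle}, the final height $z_i$ of $Z_i$ satisfies
\begin{equation}\label{eq:z}
z-z_i=\epsilon d_i\xi_n+p_n(s)-p_n(s_i).
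\end{equation}
We say that $Z_i$ lies in the \textbf{layer} $\min(d_{i-1},d_i)$. If $s_i$ is ordinary, this is $d_i$.

We have $d_i\equiv H_n(s)-H_n(s_i)\pmod7$, where $H_n:Q\to\Z/7$ increases along the cycles of $\sigma_n$ by the weight of the square entered. We normalise it as follows.
\[\begin{array}{c|cccccc}
&1_\pm&2_\pm&3_\pm&j_\pm\ (4\le j\le7)&8_\pm&e_\pm\\\hline
n\text{ even}&1&2&3&j&1&0\\
n\text{ odd}&2&3&3&j&1&2
\end{array}\]
Call a layer $d$ \textbf{admissible} if $|d-D/2|\le7$. Note that $D/2\equiv0\pmod7$. Call the squares $4_\pm,\dots,7_\pm$ \textbf{safe}. They are not adjacent to an exceptional square in any cycle.

The sequence $d_i$ decreases by $1$ at each index, except at every ninth, where it increases by $1$. This has three consequences.
\begin{itemize}
\item An ordinary square $s'$ of the cycle occurs in every admissible layer congruent to $H_n(s)-H_n(s')$.
\item An admissible layer contains either one sub-block, or three consecutive ones, the middle one having an exceptional square.
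\item A sub-block with a safe square in an admissible layer is alone in that layer.
\end{itemize}

\begin{lemma}\label{lem:range}
For large $n$, the heights of the floors of a block of level $n$, sign $\epsilon$ and final height $z$ are within $\xi_n/35$ of the segment with endpoints $z$ and $z-\epsilon\xi_n$.
\end{lemma}
\begin{proof}
Let $E_n$ be the largest distance that occurs. By \eqref{eq:z} and $-1\le d_i\le D+1$, we have $E_{n+1}\le\xi_n+P+\max(E_n,E_{n-1})$ for large $n$. Since $\xi_{n+1}\ge70\xi_n$, this gives $E_{n+1}\le2\xi_n\le\xi_{n+1}/35$ for large $n$.
\end{proof}

Fix $n_0\ge4$ such that for all $n\ge n_0-1$ Lemma \ref{lem:range} holds, $\xi_n\ge70\xi_{n-1}>0$ and $\xi_n\ge100(P+q)$. We will increase $n_0$ once more in section \ref{subsec:classes}.

\begin{lemma}\label{lem:far}
Let $n\ge n_0$. Suppose that a block $Z^+$ of level $n+1$ has, in an admissible layer $d$, a central sub-block $Z$ with an ordinary square. Then $Z^+$ is central, and all floors of $Z^+$ outside the sub-blocks of layer $d$ have height $|h|>\xi_n/4$.
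\end{lemma}
\begin{proof}
The two blocks have the same sign $\epsilon$. Let $t=t(Z)$. By \eqref{eq:z}, $|t(Z^+)-t-d\xi_n|\le P$. Hence $t(Z^+)$ lies between $(D/2-7)\xi_n$ and $(D/2+8)\xi_n$. Since $D\ge70$ and $D\xi_n\le\xi_{n+1}\le(D+1)\xi_n$, the block $Z^+$ is central.

On a sub-block in a layer $d'\ne d$, the number $\epsilon h$ is within $\xi_n/35+2P$ of the interval
\[[\,t+(d-d'-1)\xi_n,\ t+(d-d')\xi_n\,].\]
This interval is at distance at least $\xi_n/3$ from $0$, and $\frac13-\frac1{35}-\frac2{100}>\frac14$. On the prefix, $\epsilon h\le t(Z^+)-D\xi_n+\xi_{n-1}/35<-\xi_n$.
\end{proof}

\subsection{Steps and thin blocks}
Let $Z$ be a central block of level $n\ge n_0$ with a safe square $j_\epsilon$. Choose a square $s$ in the same cycle of $\sigma_n$, and an admissible layer $d\equiv H_n(s)-j\pmod7$. There is a unique block $Z^+$ of level $n+1$ and square $s$ which has $Z$ in layer $d$. Its position is
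\begin{equation}\label{eq:step}
t(Z^+)=t(Z)+d\xi_n+\epsilon\big(p_n(s)-p_n(j_\epsilon)\big).
\end{equation}
We call the passage from $Z$ to $Z^+$ a \textbf{step}. By Lemma \ref{lem:far}, $Z^+$ is central and its floors outside $Z$ have $|h|>\xi_n/4$. The step is \textbf{safe} if $s$ is safe, and \textbf{standard} if $s=j_\epsilon$ and $d=D_{n+1}/2$.

\begin{defn}
A block is \textbf{thin} if it is obtained by safe steps from a central block of level $n_0$ with a safe square.
\end{defn}

\begin{lemma}\label{lem:thin}
\begin{enumerate}[a)]
\item At each level $n\ge n_0$ there are thin blocks with any safe square and any position modulo $q$.
\item For every $R$ there is $L(R)$ such that each thin block has at most $L(R)$ floors of height $|h|\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the central positions at level $n_0$ include $q$ consecutive integers, and standard steps translate them all by the same amount. For (b), choose $n\ge n_0$ with $\xi_n\ge4R$. Steps taken from level $n$ onwards add no floor with $|h|\le R$, so $L(R)=w_n$ works.
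\end{proof}

\section{Joining blocks}\label{sec:joining}
Call a block \textbf{rising} if it is central, has level at least $n_0$, and has square $4_+$, $5_+$, $6_+$ or $7_+$.

\subsection{Aligning three blocks}
A \textbf{triple} of type $j\in\{4,5,6\}$ consists of central blocks $Z_1,Z_2,Z_-$ of one level $n\ge n_0$, with squares $j_+$, $(j+1)_+$ and $(11-j)_-$. Writing $t_1,t_2,t_-$ for their positions, put
\[\delta=\big(t_2-t_1,\ \ t_1+t_--\xi_n-\xi_{n-1}\big).\]
A \textbf{move} to type $j'$ applies one safe step to each block, in layer $D_{n+1}/2+j'-j$ for $Z_1$ and $Z_2$, and in layer $D_{n+1}/2-j'+j$ for $Z_-$. The table of $H_n$ shows that this produces a triple of type $j'$.

\begin{lemma}\label{lem:steer}
Starting from a triple of type $4$, finitely many moves lead to a triple of type $4$ in which $\delta$ has been changed by any prescribed vector of $q\Z^2$. The move from type $4$ to type $4$ does not change $\delta$.
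\end{lemma}
\begin{proof}
In a move, the terms $d\xi_n$ of \eqref{eq:step} add nothing to $t_2-t_1$. They add $D_{n+1}\xi_n$ to $t_1+t_-$, and this is also the increase of $\xi_n+\xi_{n-1}$. So $\delta$ changes by $U_n(j')-U_n(j)$, where
\[U_n(j)=\big(p_n((j+1)_+)-p_n(j_+),\ \ p_n(j_+)-p_n((11-j)_-)\big).\]
This proves the second claim. Let $U=U_0-U_1$. The two moves $4\to j\to4$, started at level $n$, change $\delta$ by $(-1)^n(U(j)-U(4))$. By \eqref{eq:p},
\[U(5)-U(4)=v_1,\qquad U(6)-U(5)=v_2.\]
We can change the parity of the level by a move $4\to4$. So we can add any vector of $\Z v_1+\Z v_2$. This lattice has index $q$ in $\Z^2$, and hence contains $q\Z^2$.
\end{proof}

\begin{lemma}\label{lem:fold}
There is a vector $\delta_*$ such that $\delta-\delta_*\in\Z^2$ for every triple of type $4$, and with the following property. If a triple of type $4$ has odd level $m$ and $\delta=\delta_*$, then there is a rising block $Z$ of level $m+2$ and square $4_+$ such that:
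\begin{enumerate}[a)]
\item $Z$ contains $Z_1,Z_-,Z_2$ as disjoint sub-blocks, in this order;
\item all other floors of $Z$ have $|h|>\xi_m/4$;
\item $t(Z)-t(Z_1)$ depends only on $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any triple of type $4$ and odd level $m$, so that $\sigma_m=r$, and write $D=D_{m+1}$. Apply the steps
\[4_+\to8_+,\qquad5_+\to1_+,\qquad7_-\to e_+,\]
in the layers $D/2-3$, $D/2-3$ and $D/2+2$ respectively. The table of $H_m$ allows these layers. We obtain central blocks $Z_1',Z_2',Z_-'$ of level $m+1$. Their final heights are $z_1=t(Z_1')$, $z_2=t(Z_2')$ and $z_-=-t(Z_-')$.

Below, $\sim$ means equality up to a constant which depends neither on the triple nor on $m$. By \eqref{eq:step} and the identity $\xi_m+\xi_{m-1}+(D-1)\xi_m=\xi_{m+1}$,
\[(z_2-z_1,\ z_1-z_-)\sim\delta+(0,\xi_{m+1}).\]
By Lemma \ref{lem:cocycle}, $\phi(W_{m+1}(e_+))\sim-\xi_{m+1}$ and $\phi(W_{m+1}(1_+))\sim\xi_{m+1}$. So the integer vector
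\[\Big(z_2-z_1-\phi(W_{m+1}(e_+))-\phi(W_{m+1}(1_+)),\ \ z_1-z_-+\phi(W_{m+1}(e_+))\Big)\]
equals $\delta-\delta_*$ for a constant $\delta_*$. Integrality at even levels follows by a move $4\to4$.

Suppose that this vector is zero. Then $Z_-'$ starts at the height where $Z_1'$ ends, and $Z_2'$ starts where $Z_-'$ ends. Also $8_+,e_+,1_+$ are consecutive in the cycle of $\sigma_{m+1}=u$. Let $Z$ be the block of level $m+2$ and square $4_+$ which has $Z_1'$ in layer $D_{m+2}/2+3$. Then this layer consists of $Z_1',Z_-',Z_2'$. Lemma \ref{lem:far} shows that $Z$ is rising and gives (b). Formula \eqref{eq:z} gives (c).
\end{proof}

\subsection{Congruence classes}\label{subsec:classes}
When $q=1$, as in Example \ref{eg}, the two lemmas above already join any two rising blocks. In general we must follow positions modulo $q$.

A \textbf{route} is a finite sequence of choices of safe squares of sign $+$ and of layers, as for safe steps at consecutive levels. By \eqref{eq:step}, a route adds to the position an integer which does not depend on the block. For a route from $4_+$ to $4_+$, its \textbf{gain} is this integer minus the one for the standard steps between the same levels.

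Let $G\subset\Z/q$ be the set of residues of gains which occur for routes starting at arbitrarily high levels. Routes can be concatenated, with standard steps between them, so $G$ is a subgroup. Increase $n_0$ so that every route from $4_+$ to $4_+$ starting at a level at least $n_0-1$ has gain in $G$. Let $\mathcal C=(\Z/q)/G$.

Fix a rising block of level $n_0$ and square $4_+$, and let $t^0_m$ be its position after standard steps up to level $m$. Given a rising block $Z$, follow a route to a block $Z'$ with square $4_+$, of level $m$ say. Define the \textbf{class}
\[\cl(Z)=t(Z')-t^0_m\in\mathcal C.\]
This does not depend on the route. Indeed, two routes can be prolonged to end at the same level, and both can be preceded by the same step from $4_+$. They then have gains in $G$. Safe steps preserve the class, and adding $i$ to the position adds $i$ to the class. By Lemma \ref{lem:thin}, thin rising blocks of every class exist at every level $n\ge n_0$.

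\begin{lemma}\label{lem:join}
There are $\kappa,\kappa'\in\mathcal C$ with the following property. Let $Z_1,Z_2$ be rising blocks of levels at least $n$, with $\cl(Z_2)=\cl(Z_1)+\kappa$. Then there is a rising block of class $\cl(Z_1)+\kappa'$ which contains $Z_1$, a thin block and $Z_2$ as disjoint sub-blocks, in this order, and whose other floors have $|h|>\xi_n/4$.
\end{lemma}
\begin{proof}
For rising blocks of one level with squares $4_+$ and $5_+$, consider the difference of their classes minus the difference of their positions. It does not depend on the positions, and it is unchanged by standard steps. So it is a constant in $\mathcal C$. Hence there is $\kappa$ such that, for every triple of type $4$, the first coordinate of $\delta-\delta_*$ has image $\cl(Z_2)-\cl(Z_1)-\kappa$ in $\mathcal C$.

In Lemma \ref{lem:fold}, the difference $\cl(Z)-\cl(Z_1)$ depends only on $m$. Choose an infinite set $\mathcal M$ of odd levels on which it has a constant value $\kappa'$.

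Now let $Z_1,Z_2$ be as in the statement. By safe steps, bring both to the square $4_+$. Continue $Z_1$ by standard steps to a high level. Bring $Z_2$ to the same level by a route of gain $g\in G$, followed by a step to $5_+$. If the level is high enough then every $g\in G$ is available. The first coordinate of $\delta-\delta_*$ lies in $G$ modulo $q$, so we can choose $g$ to make it divisible by $q$.

By Lemma \ref{lem:thin}, we can complete the triple with a thin block of square $7_-$ so that the second coordinate is also divisible by $q$. Use Lemma \ref{lem:steer} to obtain $\delta=\delta_*$. Then apply moves $4\to4$ until the level is in $\mathcal M$, and finish with Lemma \ref{lem:fold}. All steps applied to $Z_1$ and $Z_2$ are at levels at least $n$, and the third block remains thin under moves. This gives the claim about the other floors.
\end{proof}

\subsection{Concatenation}
Call a rising block \textbf{good} if its class lies in the subgroup of $\mathcal C$ generated by $\kappa$ and $\kappa'$.

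\begin{prop}\label{prop:concat}
Let $Z_1,\dots,Z_k$ be good blocks of level $n$, not necessarily distinct. There is a good block which contains $Z_1,\dots,Z_k$, in this order, and at most $4qk$ thin blocks as disjoint sub-blocks, and whose other floors have $|h|>\xi_n/4$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:join}, any rising block can be joined to a thin rising block of a suitable class, placed either after it or before it. This adds two thin blocks, and changes the class by $\kappa'$ or by $\kappa'-\kappa$ respectively. Since $|\mathcal C|\le q$, at most $2(q-1)$ such operations change the class by any given element of the subgroup generated by $\kappa$ and $\kappa'$.

Suppose that $Z_1,\dots,Z_i$ have been placed in a good block $Z$. Change the class of $Z_{i+1}$ to $\cl(Z)+\kappa$ in this way, and apply Lemma \ref{lem:join}. The result is good, and we have added at most $4(q-1)+1$ thin blocks. The proposition follows by induction on $i$.
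\end{proof}

\section{Copying a minimal Cantor system}\label{sec:universal}
We now prove Theorem \ref{thm:precise}. Fix $(C,S)$, with partitions as in section \ref{subsec:KR}.

\subsection{Marked blocks}
We construct levels $n_0<n_1<\cdots$ and, for each $k$, distinct good blocks $Z_v$ of level $n_k$, indexed by $v\in V_k$. Each $Z_v$ has $m_v$ \textbf{marked} floors $F_{v,0},\dots,F_{v,m_v-1}$, listed in increasing order of time.

For $k=0$ take any good block of level $n_0$, and mark one of its floors lying in $J\times\Z$. There is such a floor, because $W_{n_0}(s)$ contains every edge.

Suppose that stage $k$ is complete, and that $v'\in V_{k+1}$ passes through the towers $v(1),\dots,v(a)$ of $V_k$. Apply Proposition \ref{prop:concat} to $Z_{v(1)},\dots,Z_{v(a)}$. We call these $a$ occurrences the \textbf{designated} sub-blocks. By safe steps, bring the resulting blocks, for all $v'$, to a common level and the square $4_+$.

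Next apply to all of them the same positive number of steps $4_+\to4_+$, each in layer $D/2$ or $D/2+7$, using a different sequence of layers for each $v'$. By \eqref{eq:step} and centrality, the final position determines this sequence. So we obtain distinct good blocks $Z_{v'}$ of a common level $n_{k+1}$. Mark those floors of $Z_{v'}$ which correspond to marked floors of its designated sub-blocks.

We record three properties of the construction.
\begin{enumerate}[(i)]
\item The marked floors of one stage are disjoint, and $F_{v',i'}\subset F_{v,i}$ whenever $S^{i'}C_{v'}\subset S^iC_v$, for $v\in V_k$ and $v'\in V_{k+1}$.
\item The first and last floors of $Z_{v'}$ are not in a designated sub-block.
\item If $\xi_{n_k}\ge4R$, then $Z_{v'}$ has at most $4qL(R)\,2^{-k}m_{v'}$ floors with $|h|\le R$ outside its designated sub-blocks.
\end{enumerate}
Property (iii) follows from Lemma \ref{lem:thin} and the bound $a\le2^{-k}m_{v'}$.

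\subsection{The first return map}
A point $c\in C$ lies in one atom $S^iC_v$ at each stage. By (i), the corresponding marked floors are nested compact sets. By (ii), they determine the path of their points on a time interval which grows in both directions. So they intersect in a single point $\iota(c)$. The map $\iota$ is continuous and injective. Its image $\Omega$ is the set of points lying in a marked floor at every stage.

Let $c\ne c_*$. For large $k$, the points $c$ and $Sc$ lie in consecutive floors $i$, $i+1$ of a tower $v\in V_k$. The number $\tau$ of iterates from $F_{v,i}$ to $F_{v,i+1}$ is independent of $k$ for large $k$, since at the next stage the two marked floors belong to one designated sub-block. Therefore $T_\phi^\tau\iota(c)=\iota(Sc)$. The intermediate iterates lie in unmarked floors of $Z_v$, and so are not in $\Omega$.

The point $\iota(c_*)$ lies in the last marked floor at every stage. By (ii) it never returns to $\Omega$. This proves (I).

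\subsection{The measures}
For $v\in V_k$ and $c\in C_v$, let $y_v(c)$ be the point of the base of $Z_v$ below $\iota(c)$. The orbit segments
\[\{T_\phi^iy_v(c):0\le i<w_{n_k}\},\qquad v\in V_k,\ c\in C_v,\]
are disjoint. Each meets $\Omega$ exactly in $\iota(c),\dots,\iota(S^{m_v-1}c)$. Let $Y_k$ be their union. Then $Y_k\subset Y_{k+1}$, and by (ii) the union $Y=\bigcup_kY_k$ is the orbit of $\Omega$.

For an $S$-invariant probability measure $\nu$, define $\mu_\nu$ on $Y$ by
\begin{equation}\label{eq:mu}
\mu_\nu|_{Y_k}=\sum_{v\in V_k}\ \sum_{0\le i<w_{n_k}}(T_\phi^i\circ y_v)_*(\nu|_{C_v}).
\end{equation}
These definitions are compatible because $\nu$ is invariant. The measure $\mu_\nu$ is invariant by (ii), and it restricts to $\iota_*\nu$ on $\Omega$. Any invariant measure on $Y$ with this restriction satisfies \eqref{eq:mu}, which gives uniqueness.

Each $Y_k$ has finite measure. Since $\sum_{v'\in V_{k+1}}m_{v'}\nu(C_{v'})=1$, property (iii) gives
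\begin{equation}\label{eq:tail}
\mu_\nu\big((Y_{k+1}\setminus Y_k)\cap(K\times[-R,R])\big)\le4qL(R)\,2^{-k}
\end{equation}
as soon as $\xi_{n_k}\ge4R$. Summing over $k$ shows that $\mu_\nu$ is Radon.

Every floor of height $0$ in any block that we have built lies in a central sub-block of level $n_0$, because steps and joins add no other floors of height $0$. A block of level $n_0$ starting at height $0$ has position at least $\xi_{n_0}-P$, so it is not central. Its base is therefore a non-empty open set disjoint from $Y$. On the other hand, the support of a non-zero Maharam measure is invariant under translations and under $T_\phi$, so it is all of $K\times\Z$ by minimality of $T$. This proves (II).

Let $f$ be continuous with compact support. By \eqref{eq:mu}, the integral of $f$ over $Y_k$ with respect to $\mu_\nu$ is continuous in $\nu$. By \eqref{eq:tail}, these integrals converge to $\int f\,d\mu_\nu$ uniformly in $\nu$. So $\nu\mapsto\mu_\nu$ is continuous. It is affine and injective, so it is a homeomorphism onto a compact convex set not containing $0$. The cone over this set is closed, and has the set as a base.

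Finally, let $\mu$ be any invariant Radon measure carried by $Y$. Its restriction to $\Omega$ defines a finite measure $\nu$ on $C$. By (I), $\nu(SE)=\nu(E)$ whenever $c_*\notin E$. The points $S^{-i}c_*$, $i\ge0$, then have equal mass, which must be zero. The same holds for the points $S^ic_*$, $i\ge1$. So $\nu$ is invariant, and $\mu$ belongs to our cone. Thus the cone consists of all invariant Radon measures carried by $Y$, and in particular it is a face. This proves (III), and with it Theorem \ref{thm:precise}. \qed

\section{Proofs of the main theorems}\label{sec:proofs}
Let $\alpha_0=[0;90,90,\dots]=\sqrt{2026}-45$. For this number $\ell_n=\alpha_0^{n+1}$. By Lemma \ref{lem:induce}, the first return map to $I^{(2)}\times Q$ is a copy of $T$ scaled by $\alpha_0^2$. The associated substitution is primitive, so $T$ is uniquely ergodic.

\subsection{Ergodicity of Lebesgue measure}
\begin{prop}\label{prop:ergodic}
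For $\alpha=\alpha_0$ and the cocycle $\phi_0$ of Example \ref{eg}, the skew-product is ergodic for Lebesgue measure.
\end{prop}
\begin{proof}
Let $n$ be large and even. Inside a block of level $n+1$ with square $4_+$, choose two nested chains of sub-blocks, of levels $n,n-1,\dots,n-4$, with squares
\[(8_+,5_+,6_+,8_+,4_+)\qquad\text{and}\qquad(1_+,6_+,7_+,1_+,4_+).\]
By the table of $H_n$, we can use the same admissible layer in both chains at each level. Add up \eqref{eq:z} along each chain and subtract. The terms in $\xi$ cancel, as do those in $p(8_+)$ and $p(1_+)$. By \eqref{eq:p}, the final heights of the two sub-blocks of level $n-4$ differ by
\[p(7_+)-2p(6_+)+p(5_+)=\gamma(7_+)-\gamma(6_+)=1.\]

In the $T$-tower over $J_{n+1}(4_+)$, let $O_n$ be the union of the floors occupied by the sub-block with the smaller final height. A power $T^{k_n}$ carries it to the other one, and the corresponding Birkhoff sum of $\phi_0$ equals $1$ on $O_n$. For $x\in O_n$, the points $x$ and $T^{k_n}x$ lie in the same floor of the tower over $J_{n-4}(4_+)$, so their distance tends to $0$ uniformly.

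Write $\lambda$ for Lebesgue measure. Approximating by finite unions of intervals, we get for every measurable set $E'$ that
\[\lambda\{x\in O_n:\ 1_{E'}(T^{k_n}x)\ne1_{E'}(x)\}\to0.\]
Let $E$ be an invariant set of the skew-product, with slice $E_h$ at height $h$. For $x\in O_n$ we have $x\in E_h$ if and only if $T^{k_n}x\in E_{h+1}$. Hence $\lambda(O_n\cap(E_h\triangle E_{h+1}))\to0$.

The measures $\lambda(O_n)=\ell_nw_{n-4}$ are bounded below, and $\lambda(TO_n\triangle O_n)\to0$. So any weak limit of the functions $1_{O_n}$ is $T$-invariant, and is therefore a positive constant. It follows that $E_h=E_{h+1}$ almost everywhere, for all $h$. Thus $E=E_0\times\Z$ with $E_0$ invariant under $T$, and $E$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\alpha=\alpha_0$ and $\phi=\phi_0$. Fix a square $s_0$, and let $F$ be the first return map of $T$ to the exchanged interval $J=[0,1)\times\{s_0\}$. By Appendix \ref{app}, $F$ is a periodic type IET of $19$ intervals, and the points of each interval follow the same path until they return. So the first return map of the skew-product to $J\times\Z$ is a skew-product over $F$ with cocycle in $\Z^{19}$. It is ergodic by Proposition \ref{prop:ergodic}.

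The return time to $J$ is bounded. Hence restriction to $J\times\Z$ is a linear homeomorphism between the two cones of invariant Radon measures, and it matches the Maharam measures. Theorem \ref{thm:precise}, with $\Omega\subset J\times\Z$, shows that the induced skew-product is universal. \qed

\medskip
If instead $\phi(A_+)=\phi(B_+)=0$, then all $\xi_n$ vanish, and Lemma \ref{lem:cocycle} shows that renormalisation fixes $\phi$. This is the subspace of periodic type skew-products mentioned in the introduction.

\subsection{Proof of Theorem \ref{thm:generic}}
We first check that $\dim_H\mathcal A>1/2$. The series $\sum_k(90k+1)^{-1}$ diverges. So there are $\theta>1/2$ and a finite set of multiples $M$ of $90$ for which $\sum(M+1)^{-2\theta}>1$. The maps $x\mapsto1/(M+x)$ send $[0,1]$ to disjoint intervals, and multiply distances by at least $(M+1)^{-2}$. By the standard lower bound for such systems of contractions \cite[Chapter 9]{Falconer}, their attractor has dimension at least $\theta$. It is contained in $\mathcal A$.

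Let $\phi$ be driftless with $\mathcal P(\phi)\ne0$, and let $\mathcal U$ be an open interval of directions. The derivatives of the orientation-preserving affine maps of $X^\circ$ form a subgroup of finite index in $\mathrm{SL}_2(\Z)$. So there is an affine map $f$ with hyperbolic derivative, whose attracting direction is in $\mathcal U$ and whose repelling direction is not of the form $(\alpha,1)$ with $0\le\alpha\le1$. For large $k$, the derivative of $f^k$ sends all directions $(\alpha,1)$ with $\alpha\in\mathcal A$ into $\mathcal U$.

The classes $(f^k)^*\phi$ are driftless. Since $f^*$ is invertible, the numbers $\mathcal P((f^k)^*\phi)$ satisfy a linear recurrence which can be run backwards. The term with $k=0$ is non-zero, so there are arbitrarily large $k$ with $\mathcal P((f^k)^*\phi)\ne0$.

For such a $k$, Theorem \ref{thm:precise} shows that the directions $(\alpha,1)$, $\alpha\in\mathcal A$, are universal on the cover defined by $(f^k)^*\phi$. The map $f^k$ lifts to an affine isomorphism from that cover to the one defined by $\phi$. So it carries these directions to universal directions in $\mathcal U$, and it preserves their Hausdorff dimension. The image of $(\alpha_0,1)$ has quadratic irrational slope, and so is an eigendirection of a pseudo-Anosov map of $X$. \qed

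\appendix
\section{Proof that $F$ is of periodic type}\label{app}
This is an instance of Rauzy's description of admissible intervals \cite{Rauzy}. We include the argument for completeness.

\begin{prop}
For $\alpha=\alpha_0$, the first return map $F$ of $T$ to $J=[0,1)\times\{s_0\}$ is an IET of $19$ intervals which satisfies Keane's condition and is periodic under Rauzy--Veech renormalisation. The points of each interval follow the same path until they return.
\end{prop}
\begin{proof}
For $s\in Q$, let $x_s$ be the first of the points $T^{-i}(0,s)$, $i\ge1$, which lies in $J$. No positive power of $T$ maps a discontinuity to a discontinuity. So the $x_s$ are $18$ distinct interior points of $J$. The $19$ intervals that they define are not cut before they return to $J$. The same fact gives Keane's condition for $F$.

Let $J'=[0,\alpha_0^2)\times\{s_0\}$. By self-similarity, the first return map to $J'$ is a scaled copy of $F$. The points of each of its $19$ intervals have the same $F$-itinerary until they return.

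Suppose that $J'$ lay strictly between two successive intervals $J^{(n+1)}\subset J^{(n)}$ of the Rauzy--Veech induction of $F$. Then $J'$ would meet all $19$ intervals of the induced map on $J^{(n)}$. One of them would split into points returning to $J'$ after one step and after two steps of that map. The Rauzy--Veech matrices are invertible, so this would give $20$ different itineraries, a contradiction.

Hence $J'=J^{(n)}$ for some $n\ge1$. The $19$ intervals of the induction have different itineraries, so they are the scaled intervals of $F$. Thus $n$ steps of renormalisation return $F$ to itself.
\end{proof}

\end{document}
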